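\documentclass{article}
\usepackage{indentfirst}
\usepackage[english]{babel}
\usepackage[letterpaper,top=2cm,bottom=2cm,left=3cm,right=3cm]{geometry}
\usepackage{amsfonts,amssymb,amsmath,amsthm,tikz}
\usepackage[colorlinks=true, allcolors=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{defn}{Definition}[section]
\newcommand{\st}{\operatorname{st}}
\newcommand{\mult}{\operatorname{mult}}

\title{How Hard is it to Find a Synthetic Construction?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Cayley factorization problem asks whether a given bracket polynomial can be written using only joins and meets, so that a synthetic construction tests its vanishing. White gave an algorithm for multilinear polynomials, and an efficient algorithm for the general case has been sought ever since. The problem is shown to be NP-hard in the projective plane and in every higher dimension, even for irreducible polynomials with two terms. Sturmfels and Whiteley proved that a factorization always exists after multiplying by enough extra brackets. In the plane, it is shown to be NP-hard to distinguish binomials of degree $D$ that need no extra brackets from those that need at least $\varepsilon D$ of them. The key step is a structure theorem for binomials built from quadrilateral tiles: any factorization with few extra brackets consists mostly of chains of perspectivities running along strips of tiles.
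\end{abstract}

\section{Introduction} \label{s:intro}

In the 1840s, Grassmann showed how to record a ruler construction as a formula, with one product for the join of two subspaces and another for their meet. Any such formula can be expanded as a polynomial in \emph{brackets}, the determinants formed from the homogeneous coordinates of the points. The reverse process is called \emph{Cayley factorization}. It passes from a polynomial condition on points to a synthetic construction that tests the condition. In this paper, we prove that Cayley factorization is NP-hard.

The model example is Pascal's Theorem. Six points in the plane lie on a conic when the binomial on the left below vanishes, and the theorem of Pascal and its converse amount to the factorization
$$[123][145][246][356]-[124][135][236][456]=\pm(12\wedge45)\vee(23\wedge56)\vee(34\wedge61).$$
The Bruxelles Problem of 1825 asked for an analogous construction for ten points on a quadric surface. Turnbull and Young \cite{TY} found the relevant bracket polynomial, and Traves \cite{Traves} recently gave a construction, which divides into a generic case and many special ones. It is natural to ask for a method that finds the best construction for any given polynomial.

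White \cite{White} found an algorithm that factors a \emph{multilinear} bracket polynomial or reports that no factorization exists. Li and Wu \cite{LW} developed factorization techniques for various polynomials with repeated points. The general problem can be solved by exhaustive search, but no practical algorithm has been found; see \cite[Section 3.5]{S-AIT} and \cite{WhiteHB}. Our first result shows that there is no polynomial-time algorithm unless $\mathrm{P}=\mathrm{NP}$. We say that points of $\mathbb{P}^{r-1}$ are in \emph{rank} $r$.

\begin{thm} \label{thm:main}
For each fixed $r\geq3$, it is NP-hard to decide whether a bracket polynomial in rank $r$ is Cayley factorable. This holds even for irreducible polynomials that are given as the difference of two bracket monomials.
\end{thm}

The bound on $r$ is sharp, since in rank 2 only products of brackets are factorable.

In practice one accepts some nondegeneracy conditions. Sturmfels and Whiteley \cite{SW} showed that in rank at least 3, if $P$ has integer coefficients and is homogeneous in each point, then $TP$ is Cayley factorable for a suitable bracket monomial $T$. The resulting construction gives no information where $T$ vanishes, so we want this \emph{multiplier} to be small. In rank 3 their multiplier has degree at most a constant times the length of $P$, and Apel \cite{Apel} lowered the constant from 105 to essentially 9. Here the degree counts the brackets in a term. Write $\mult(P)$ for the least degree of a multiplier, where we allow $T$ to be any nonzero bracket polynomial and to involve new auxiliary points. So $\mult(P)=0$ precisely when $P$ is Cayley factorable.

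\begin{thm} \label{thm:gap}
There is a constant $\varepsilon>0$ for which the following problem is NP-hard. Given an irreducible bracket binomial $P$ in rank 3, with degree $D$ and with degree at most 9 in each point, distinguish the case $\mult(P)=0$ from the case $\mult(P)\geq\varepsilon D$.
\end{thm}

The constructions of Sturmfels--Whiteley and Apel give a multiplier of degree $O(D)$ for every binomial. Unless $\mathrm{P}=\mathrm{NP}$, no polynomial-time algorithm improves this guarantee by more than a constant factor, even on inputs that are promised to need no multiplier at all.

Here is an outline of the argument. A quadrilateral determines a perspectivity from any of its sides to the opposite side, and the matrix of this perspectivity is diagonal, with products of brackets as its entries. We attach a binomial $P$ to a system of quadrilateral tiles. If the tiles can be arranged in one closed strip, then composing the perspectivities along the strip factors $P$. Each tile can be crossed in two directions, and this choice is enough to encode a Boolean formula.

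The difficulty lies in the converse, since we must control every possible factorization of every multiple $TP$. We regard a factorization as a tree. A Chern class computation shows that each large branch of the tree vanishes whenever two particular brackets do. Expanding the tree to lowest order in these brackets, we find that it can fork into three large branches at only $O(\deg T+1)$ places, and that its long paths follow strips of tiles. As a result, $\mult(P)+1$ is within constant factors of the number of strips needed to use up the tiles (Theorem \ref{thm:strips}).

Section \ref{s:trees} fixes our conventions, introduces trees, and reduces Theorem \ref{thm:main} to rank 3. Section \ref{s:tiles} defines the binomials and factors them along strips. Section \ref{s:recover} proves the converse, and Section \ref{s:sat} encodes satisfiability and completes both proofs. Some open problems are collected in the last section.

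\section{Joins, Meets, and Trees} \label{s:trees}

We work over $\mathbb{C}$ and refer to Sturmfels \cite[Chapter 3]{S-AIT} for the Grassmann-Cayley algebra. In rank $r$, a \emph{point} is a vector of $r$ indeterminates. A \emph{simple Cayley expression} is built from points, which may be repeated, using the join $\vee$ and the meet $\wedge$ but no addition. Extensors of step $0$ and step $r$ are regarded as scalars. A polynomial is \emph{Cayley factorable} if it is a nonzero constant times a product of scalar simple expressions. We write $F\doteq G$ when $F$ and $G$ agree up to a nonzero constant factor.

\subsection{Trees}

In rank 3, points and lines are both vectors with three entries. Up to sign, the join of two points and the meet of two lines are cross products. A point and a line have a scalar pairing $\langle\ ,\ \rangle$, and we call them \emph{orthogonal} when it vanishes. We use the identities
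\begin{align}
(A\times B)\times C&=\langle A,C\rangle B-\langle B,C\rangle A, \label{eq:triple}\\
\langle A\times B,C\times E\rangle&=\langle A,C\rangle\langle B,E\rangle-\langle A,E\rangle\langle B,C\rangle. \label{eq:binet}
\end{align}

Consider the pairing of a point and a line, each built from the given points by cross products alone. We draw it as a \emph{tree}, in which every vertex has degree 1 or 3 and the leaves are labeled by points. Cutting an edge leaves two \emph{branches}. A branch is either a leaf or the cross product of two smaller branches, and we use the same letter for a branch and its value. Since $\langle A\times B,C\rangle=\det(A,B,C)$ is alternating, the value of the tree is, up to sign, the pairing of the two branches at any edge. It is also, up to sign, the determinant of the three branches at any internal vertex. By induction, a branch is a point when its number of leaves is $1$ modulo 3, and is a line when this number is $2$ modulo 3.

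\begin{lem} \label{lem:tree}
Let $P$ be an irreducible bracket polynomial in rank 3 with $\mult(P)=k$. Then some tree has value $TP$, where $T$ is a nonzero polynomial of total degree at most $3k$ in the coordinates of the points.
\end{lem}

\begin{proof}
Every nonzero join or meet in rank 3 is a cross product, a pairing, or a multiplication by a scalar. Pulling out the scalars, we see that a Cayley factorable polynomial is a constant times a product of values of trees. If this polynomial is $T_0P$, then $P$ divides the value of one of the trees, and the quotient divides $T_0$.
\end{proof}

\subsection{Passing to higher rank}

Given a bracket polynomial $P$ in rank 3, take new points $o_4,\ldots,o_r$ and let $P^{(r)}$ be the polynomial obtained by replacing each $[abc]$ with $[abco_4\cdots o_r]$.

\begin{lem} \label{lem:cone}
Let $P$ be irreducible and homogeneous in each point. Then $P^{(r)}$ is irreducible, and it is Cayley factorable if and only if $P$ is.
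\end{lem}

\begin{proof}
Let $e_1,\ldots,e_r$ be the standard basis and let $W$ be the span of $e_1,e_2,e_3$. Setting $o_i=e_i$ and restricting the original points to $W$ turns $P^{(r)}$ into $P$. So if $P^{(r)}$ is a product of two factors, then one of them specializes to a nonzero constant. That factor is homogeneous in each point, so it involves only the $o_i$. Factors of an $SL_r$-invariant are invariant, and an invariant of fewer than $r$ vectors is constant. Hence $P^{(r)}$ is irreducible.

Apply the same specialization to a factorization of $P^{(r)}$. For $I\subseteq\{4,\ldots,r\}$, let $e_I$ be the join of the $e_i$ with $i\in I$. If $A$ and $B$ are extensors in $W$, then the join of $Ae_I$ and $Be_J$ is $0$ or $\pm(A\vee B)e_{I\cup J}$. Their meet is $0$ or $\pm(A\wedge B)e_{I\cap J}$, where $A\wedge B$ is computed in $W$. So each subexpression becomes $Ae_I$, with $A$ obtained by joins and meets in $W$ from the points and the scalar 1. This factors $P$.

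Conversely, take a tree whose value is a constant times $P$, and put $O=o_4\cdots o_r$. Keep its joins, replace each meet $A\wedge B$ of lines by $(A\vee O)\wedge B$, and replace the final pairing $\langle A,B\rangle$ by $A\vee B\vee O$. Set $o_i=e_i$ and project to $W$ along $O$. By induction, each subexpression projects to the corresponding branch of the tree, up to sign. So the new expression is a constant times $P^{(r)}$ when $o_i=e_i$, and therefore always, by $SL_r$-invariance.
\end{proof}

From now on we work in rank 3.

\section{Binomials from Tiles} \label{s:tiles}

\subsection{Tiles and strips}

A \emph{tile} is a set of four points split into a \emph{positive diagonal} $\{u,y\}$ and a \emph{negative diagonal} $\{v,x\}$. The other four pairs are its \emph{sides}. Its \emph{positive corners} are the brackets $[uyv]$ and $[uyx]$, and its \emph{negative corners} are $[vxu]$ and $[vxy]$. The product of the two positive corners does not depend on the order within either diagonal, and the same holds for the negative corners. We also treat a corner as a set of three points.

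\begin{defn}[Tile system]
A tile system $\mathcal{Q}$ is a finite set of tiles, together with a marked ordered side $(u_0,v_0)$, such that:
\begin{enumerate}
\item[(T1)] two tiles share at most two points;
\item[(T2)] any four points that contain three corners form a tile;
\item[(T3)] each point lies in at most six tiles, and lies on equally many positive and negative diagonals.
\end{enumerate}
\end{defn}

By (T1), each corner belongs to just one tile. Let $M_+$ and $M_-$ be the products of all the positive and all the negative corners. They are squarefree and relatively prime. A point on $j$ diagonals of each sign has degree $3j\leq9$ in both. Take four new points $s,s',t,t'$ and define
$$P_{\mathcal{Q}}=[ss'v_0][tt'u_0]M_+-[ss'u_0][tt'v_0]M_-.$$
If there are $n$ tiles, then this binomial has degree $2n+2$.

\begin{lem} \label{lem:irred}
The binomial $P_{\mathcal{Q}}$ is irreducible.
\end{lem}

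\begin{proof}
The binomial is a bilinear form in $s\times s'$ and $t\times t'$, with matrix $M_+v_0\otimes u_0-M_-u_0\otimes v_0$. Suppose it is a product of two factors. Each of $s,s',t,t'$ occurs in exactly one factor. The product vanishes when $s=s'$, so $s$ and $s'$ occur in the same factor, as do $t$ and $t'$. The matrix has rank 2, so all four occur in the same factor. The other factor then divides every entry of the matrix. But the matrix vanishes only where $M_+=M_-=0$ or $u_0\times v_0=0$, which is a set of codimension 2. So that factor is constant.
\end{proof}

Write $(u,v)\to(x,y)$, and call this a \emph{step}, when there is a tile with positive diagonal $\{u,y\}$ and negative diagonal $\{v,x\}$. A \emph{strip} is a sequence of steps through distinct tiles, each starting at the ordered pair where the previous one ends. These ordered pairs are its \emph{rungs}, and the strip is \emph{closed} if its first and last rungs agree. The same tile gives both $(u,v)\to(x,y)$ and $(u,x)\to(v,y)$, so it can be crossed using either pair of opposite sides. Let $\st(\mathcal{Q})$ be the least number of strips that together use every tile exactly once.

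\begin{thm}[The strip theorem] \label{thm:strips}
There is an absolute constant $C$ such that every tile system $\mathcal{Q}$ has the following properties.
\begin{enumerate}
\item[(a)] If a closed strip through $(u_0,v_0)$ uses every tile, then $P_{\mathcal{Q}}$ is Cayley factorable.
\item[(b)] $\mult(P_{\mathcal{Q}})\leq8(\st(\mathcal{Q})+1)$.
\item[(c)] $\st(\mathcal{Q})\leq C(\mult(P_{\mathcal{Q}})+1)$.
\end{enumerate}
\end{thm}

We prove (a) and (b) now, and (c) in Section \ref{s:recover}.

\subsection{Constructing along a strip}

For a step $(u,v)\to(x,y)$, project the line $uv$ onto the line $xy$ from the point $c=(u\times x)\times(v\times y)$, as in Figure \ref{fig:step}. This perspectivity is $\Phi(X)=(X\times c)\times(x\times y)$. By \eqref{eq:triple}, we have $c=[uvy]x-[xvy]u=[uxy]v-[uxv]y$, and so
\begin{equation} \label{eq:step}
\Phi(\alpha u+\beta v)=\alpha[uyv][uyx]\,x+\beta[vxu][vxy]\,y.
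\end{equation}
The first coefficient is multiplied by the positive corners of the tile, and the second by its negative corners.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=1.3]
\draw[thick] (0,1.6)--(0,0)--(2,0.2)--(2,1.2)--cycle;
\draw (2,1.2)--(5.333,0.533)--(2,0.2);
\draw[dashed] (0,1.6)--(2,0.2);
\draw[dotted,thick] (0,0.9)--(5.333,0.533);
\foreach \p in {(0,1.6),(0,0),(2,0.2),(2,1.2),(5.333,0.533),(0,0.9),(2,0.7625)}
  \fill \p circle (0.04);
\node[left] at (0,1.6) {$u$};
\node[left] at (0,0) {$v$};
\node[left] at (0,0.9) {$X$};
\node[above] at (2,1.2) {$x$};
\node[below] at (2,0.2) {$y$};
\node[right] at (5.333,0.533) {$c$};
\node at (2.42,0.52) {$\Phi(X)$};
\end{tikzpicture}
\caption{The perspectivity for a step $(u,v)\to(x,y)$. The positive diagonal is dashed.}
\label{fig:step}
\end{figure}

\begin{proof}[Proof of Theorem \ref{thm:strips} (a) and (b)]
Start with the point
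$$(s\times s')\times(u_0\times v_0)=[ss'v_0]u_0-[ss'u_0]v_0.$$
For (a), apply the perspectivities around the closed strip and pair the result with $t\times t'$. By \eqref{eq:step}, the value is $P_{\mathcal{Q}}$.

For (b), we need to move between strips. Take auxiliary points $a,b,p,q$. Projecting the line $uv$ onto the line $uy$ from $(a\times b)\times(v\times y)$ sends
$$\alpha u+\beta v\quad\text{to}\quad[uvy]\big(\alpha[aby]\,u+\beta[abv]\,y\big).$$
A similar move replaces $u$ instead of $v$. Four such moves lead from any rung to any other:
$$(u,v),\quad(u,q),\quad(p,q),\quad(p,v'),\quad(u',v').$$
Starting at $(u_0,v_0)$, run through all the strips and return, using $4(\st(\mathcal{Q})+1)$ moves. Then pair with $t\times t'$. If $P_+$ and $P_-$ are the two monomials of $P_{\mathcal{Q}}$, then the result is $\pm G(H_+P_+-H_-P_-)$. Here $G$, $H_+$ and $H_-$ each have one bracket for each move, and the brackets of $H_\pm$ have the form $[ab\,\cdot\,]$. At every stage the two terms have equal degrees in each point. So do $P_+$ and $P_-$, and hence $H_+=H_-$. The multiplier $GH_+$ has the required degree.
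\end{proof}

\section{Recovering the Strips} \label{s:recover}

Let $P=P_{\mathcal{Q}}$ have $n$ tiles and put $k=\mult(P)$. By Lemmas \ref{lem:tree} and \ref{lem:irred}, we can fix a tree with value $TP$, where $T$ has total degree at most $3k$. Call a point \emph{anchored} if it occurs in $T$ or is one of $s,s',t,t',u_0,v_0$. The other points of the tiles are \emph{free}. The number of leaves labeled by a point is its degree in $TP$. So each free point labels at most 9 leaves, and there are $O(k+1)$ anchored leaves. All implied constants in this section are absolute.

Two points are \emph{adjacent} if they share a tile, and we measure distance using this relation. A point has at most 18 neighbors, so at most 343 points lie within distance 2 of it. Put $L=10^4$. If there are fewer than $6L$ free points, then $n=O(k+1)$, and (c) holds because each tile is a strip by itself. So assume that there are at least $6L$ free points.

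\subsection{Large branches vanish on pairs of corners}

A \emph{base pair} for a branch $X$ consists of a positive corner $b^+$ and a negative corner $b^-$ that are disjoint, each contain a free point, and have the property that $X=0$ whenever $b^+=b^-=0$.

\begin{lem} \label{lem:base}
Let $X$ be a branch that involves at least $L$ distinct free points, and let $E$ be a set of at most 20 points of the tiles. Then $X$ has a base pair whose points all have distance at least 2 from $E$.
\end{lem}

\begin{proof}
A branch vanishes whenever one of its sub-branches does. Passing to a smallest sub-branch with at least $L$ free points, we may assume that $X$ involves fewer than $2L$. Choose free points $p$ and $p'$ in $X$, at distance at least 3 from $E$ and from each other. Choose a free point $q$ that is not in $X$ and has distance at least 3 from $p$ and $p'$. Give general values to all other points, and let $p$ and $p'$ move on two general lines.

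We claim that $X$ has a zero on this $\mathbb{P}^1\times\mathbb{P}^1$. Write $X=A\times B$, where $A$ and $B$ have bidegrees $\alpha$ and $\beta$. If $X$ had no zero, then $A$ and $B$ would embed $\mathcal{O}(-\alpha)\oplus\mathcal{O}(-\beta)$ as a subbundle of $\mathcal{O}^3$. The quotient would be a line bundle, so its second Chern class $\alpha^2+\alpha\beta+\beta^2$ would vanish. But
$$2(\alpha^2+\alpha\beta+\beta^2)=\alpha^2+\beta^2+(\alpha+\beta)^2>0,$$
since both entries of $\alpha+\beta$ are positive. This proves the claim.

At such a zero, $TP$ vanishes for all $q$, while $T\neq0$. The corners containing $q$ involve neither $p$ nor $p'$. So the product of the positive corners containing $q$ and the product of the negative ones are linearly independent polynomials in $q$. Their coefficients in $P$ must both vanish. Hence some positive corner $b^+$ and some negative corner $b^-$ vanish, and each contains $p$ or $p'$. They cannot both contain $p$, because a general line avoids the intersection of two given distinct lines. Likewise they cannot both contain $p'$. So one contains $p$ and the other contains $p'$. They are therefore disjoint and have distance at least 2 from $E$.

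There are finitely many such pairs, so one pair occurs for a Zariski dense set of our general choices. Up to scaling the points, the resulting zeros of $X$ are dense in the irreducible variety $\{b^+=b^-=0\}$. So $X$ vanishes on this variety.
\end{proof}

\subsection{The lowest order terms} \label{ss:freeze}

Suppose that we have $h$ disjoint branches $X_1,\ldots,X_h$, with base pairs $(b_i^+,b_i^-)$ such that all $2h$ corners are disjoint. We \emph{freeze} the anchored points and all points within distance 1 of these corners. That is, we give them numerical values, general subject to the vanishing of the $2h$ corners. The remaining points are \emph{variable}. No other bracket of frozen points vanishes. Also $T\neq0$, since each of the $2h$ corners contains a free point.

Let $N_+$ and $N_-$ be the products of the positive and the negative corners that contain a variable point. These corners are disjoint from the $b_i^\pm$, so their frozen points are in general position. They therefore remain irreducible, and no two of them are proportional. Hence $N_+$ and $N_-$ are \emph{squarefree and relatively prime} polynomials in the variable points.

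Now perturb one free point in each corner $b_i^\pm$ along a line, so that the corner takes the value $\epsilon_i^\pm$, a new indeterminate. By the definition of a base pair,
$$X_i=\epsilon_i^+X_i^++\epsilon_i^-X_i^-+(\text{terms of higher order in the }\epsilon\text{'s}).$$
The terms of order $h$ in $TP$ are nonzero constant multiples of $\epsilon_1^+\cdots\epsilon_h^+N_+$ and $\epsilon_1^-\cdots\epsilon_h^-N_-$. The tree is multilinear in $X_1,\ldots,X_h$. Replace each $X_i$ by $X_i^+$ or $X_i^-$, and evaluate the rest of the tree at $\epsilon=0$. Comparing coefficients shows that
\begin{equation} \label{eq:lowest}
\text{the value of the tree}\ \begin{cases}\doteq N_+&\text{if all the signs are }+,\\ \doteq N_-&\text{if all the signs are }-,\\ =0&\text{otherwise.}\end{cases}
\end{equation}

In the next two subsections we compute in the polynomial ring of the variable points. Every vector obtained from a branch is homogeneous in each variable point, with degree equal to the number of leaves of the branch that carry that label. A vector is \emph{primitive} if its entries have no common factor. Divisors and primitive parts of homogeneous vectors are again homogeneous. We write $A\parallel B$ when $A\times B=0$.

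\subsection{The tree rarely forks}

Call a branch \emph{big} if it involves at least $2L$ distinct free points.

\begin{lem} \label{lem:fork}
There are only $O(k+1)$ vertices at which all three branches are big.
\end{lem}

\begin{proof}
Let $A$, $B$, $C$ be the branches at such a vertex. Write $A=A'\times A''$, where $A'$ involves at least $L$ free points. We show that all leaves of $A''$ are anchored. This suffices. Indeed, if we root the tree at a free leaf, then the branches with only anchored leaves are nested or disjoint. So there are $O(k+1)$ of them, and each serves as $A''$ for at most two vertices.

Suppose that $A''$ involves a free point $p$. Using Lemma \ref{lem:base} three times, choose disjoint base pairs for $A'$, $B$ and $C$ at distance at least 2 from $p$. After freezing, $p$ is variable and $A^\pm=A'^\pm\times A''$. By \eqref{eq:lowest},
$$\det(A^+,B^+,C^+)\doteq N_+,\qquad\det(A^-,B^-,C^-)\doteq N_-,$$
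and the six determinants with mixed signs are zero. In particular, $A^+$ and $A^-$ are independent.

Both $B^+\times C^-$ and $B^-\times C^+$ are orthogonal to $A^+$ and $A^-$, so both are parallel to $A^+\times A^-$. If both were nonzero, then $A^+$, $B^+$ and $C^+$ would all be orthogonal to $A^+\times A^-$, contradicting $N_+\neq0$. So $B^+\parallel C^-$ or $C^+\parallel B^-$. Draw an arrow from $B$ to $C$ in the first case and from $C$ to $B$ in the second, and do the same for the other two pairs. Two arrows cannot leave the same branch, since $A^-,B^-,C^-$ are independent. So the arrows form a cycle.

Let $w_1,w_2,w_3$ be the primitive parts of $A^+,B^+,C^+$. We have just seen that they are also the primitive parts of $A^-,B^-,C^-$, in another order. Thus $\det(w_1,w_2,w_3)$ divides both $N_+$ and $N_-$, and is a nonzero constant. By homogeneity, the $w_i$ are constant vectors. Now $A''$ is orthogonal to $A^+$ and $A^-$, and so to two of the $w_i$. Therefore $A''$ is a polynomial $g$ times a constant vector. This polynomial divides $A^+$ and $A^-$, hence $N_+$ and $N_-$, so it is a nonzero constant. But $A''$ has positive degree in $p$, a contradiction.
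\end{proof}

\subsection{Paths follow strips} \label{ss:paths}

Consider a path through internal vertices $1,\ldots,m$, with big branches $X_0$ and $Y_{m+1}$ attached at its two ends. Let $A_i$ be the side branch at vertex $i$. The $A_i$ are alternately points and lines. Choose disjoint base pairs for $X_0$ and $Y_{m+1}$, and freeze as in Section \ref{ss:freeze}. Define
$$X_i^\pm=X_{i-1}^\pm\times A_i,\qquad Y_i^\pm=Y_{i+1}^\pm\times A_i,\qquad d_i=\langle A_i,A_{i+1}\rangle.$$
For $0\leq i\leq m$, equation \eqref{eq:lowest} says that
\begin{equation} \label{eq:ends}
\langle X_i^\pm,Y_{i+1}^\pm\rangle\doteq N_\pm\qquad\text{and}\qquad\langle X_i^\pm,Y_{i+1}^\mp\rangle=0.
\end{equation}
For $1\leq i\leq m$, write $X_i^+=\alpha_iU_i$ and $X_i^-=\beta_iV_i$ with $U_i$ and $V_i$ primitive. For $1\leq i<m$, put
$$\mu_i=\langle U_i,V_{i+1}\rangle,\qquad\nu_i=\langle V_i,U_{i+1}\rangle.$$

\begin{lem} \label{lem:path}
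Each $A_i$ is primitive, and $A_i\doteq U_i\times V_i$. We have $\langle U_i,U_{i+1}\rangle=\langle V_i,V_{i+1}\rangle=0$ and $d_i\doteq\mu_i\nu_i$. The product of the $\mu_i$ divides $N_+$, and the product of the $\nu_i$ divides $N_-$. In particular, the product of the $d_i$ is squarefree.
\end{lem}

\begin{proof}
A common factor of the entries of $A_i$ divides $X_i^+$ and $X_i^-$. It therefore divides $N_+$ and $N_-$, so $A_i$ is primitive. Both $U_i$ and $V_i$ are orthogonal to $A_i$, so $U_i\times V_i=c_iA_i$ for a polynomial $c_i$.

By \eqref{eq:ends}, the vector $X_i^-$ is orthogonal to $Y_{i+1}^+$, as well as to $A_i$. So it is parallel to $Y_i^+$, and $Y_i^+$ is a polynomial multiple of $V_i$. On the other hand, \eqref{eq:triple} gives
$$X_i^+\times Y_i^+=-\langle X_i^+,Y_{i+1}^+\rangle A_i\doteq N_+A_i.$$
Hence $c_i$ divides $N_+$. By symmetry it divides $N_-$, so it is a nonzero constant.

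Since $U_{i+1}$ is parallel to $U_i\times A_{i+1}$, it is orthogonal to $U_i$. Using \eqref{eq:triple} again, we get
$$U_i\times A_{i+1}\doteq U_i\times(U_{i+1}\times V_{i+1})=\mu_iU_{i+1}.$$
So $\alpha_{i+1}\doteq\alpha_i\mu_i$, and the product of the $\mu_i$ divides $\alpha_m$, which divides $N_+$. The same argument applies to the $V_i$ and $\nu_i$. Finally, \eqref{eq:binet} gives $d_i\doteq\mu_i\nu_i$.
\end{proof}

Call vertex $i$ \emph{clean} if all leaves of $A_i$ are variable. In that case $A_i$ is a nonzero $SL_3$-equivariant function of its points, so it is not orthogonal to any nonzero constant vector. Hence $U_i$ and $V_i$ are nonconstant. Call vertex $i$ \emph{standard} if $A_i$ is a point and the vertices $i-3,\ldots,i+3$ all lie on the path and are clean.

\begin{lem} \label{lem:standard}
If vertex $i$ is standard, then $A_i$ has four leaves, $A_{i-1}$ and $A_{i+1}$ have two each, and there is a step $(u,v)\to(x,y)$ with
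$$U_{i-1}\doteq u,\qquad V_{i-1}\doteq v,\qquad U_{i+1}\doteq x,\qquad V_{i+1}\doteq y.$$
Up to a constant, $d_{i-1}d_i$ is the product of the four corners of the tile of this step.
\end{lem}

\begin{proof}
If vertices $j$ and $j+1$ are clean, then $d_j$ is an $SL_3$-invariant of the variable points, and so are its irreducible factors. These factors are therefore corners with no frozen points. Moreover, $\mu_j$ and $\nu_j$ are nonconstant, so $d_j$ has corners of both signs.

We first claim that if vertices $j-1,\ldots,j+2$ are clean, then all corners of $d_j$ belong to a single tile $Q_j$, and some corner of $Q_j$ divides $d_{j-1}d_{j+1}$. Take corners $b\mid\mu_j$ and $c\mid\nu_j$. Position the variable points so that $b=c=0$, in the following way. If $b$ and $c$ share at most one point, let no other bracket of variable points vanish. If they share two points, make their four points collinear and let no bracket outside these four points vanish.

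In this position $U_j$ and $V_j$ are both orthogonal to $U_{j+1}$ and $V_{j+1}$. Two orthogonal subspaces in dimension 3 cannot both have dimension 2, so $A_j=0$ or $A_{j+1}=0$. Hence some corner of $d_{j-1}d_{j+1}$ vanishes, and it differs from $b$ and $c$ by Lemma \ref{lem:path}. So $b$ and $c$ share two points, and their union contains three corners. By (T2) and (T1), this union is the tile of each of the three corners. This holds for every choice of $b$ and $c$, which proves the claim.

Now let $j$ be $i-1$ or $i$. The claim applies to $j-1$, $j$ and $j+1$, so $Q_{j'}=Q_j$ for $j'=j-1$ or $j'=j+1$. Then $\mu_j,\nu_j,\mu_{j'},\nu_{j'}$ are nonconstant, relatively prime products of the four corners of this tile. So $\mu_j$ and $\nu_j$ are single corners, and $A_j$ and $A_{j+1}$ have six leaves together. The number of leaves of $A_i$ is $1$ modulo 3. It is at least 2, because $U_i$ and $V_i$ are nonconstant. So it is 4, and $A_{i-1}$ and $A_{i+1}$ have two leaves each.

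Thus $A_{i-1}\doteq u\times v$, where we name the points so that $U_{i-1}$ is linear in $u$ alone and $V_{i-1}$ is linear in $v$ alone. Since $U_{i-1}$ is orthogonal to $u\times v$ for every $v$, we get $U_{i-1}\doteq u$. Likewise $V_{i-1}\doteq v$, and in the same way $U_{i+1}\doteq x$ and $V_{i+1}\doteq y$ for some points $x$ and $y$. Now
$$\mu_{i-1}\doteq\langle u,V_i\rangle,\qquad\nu_{i-1}\doteq\langle v,U_i\rangle,\qquad\mu_i\doteq\langle U_i,y\rangle,\qquad\nu_i\doteq\langle V_i,x\rangle$$
are four different corners. So $u\neq x$ and $v\neq y$, and each of $U_i$ and $V_i$ is a constant times the join of two of the given points. As $U_i$ is orthogonal to $u$ and $x$, we have $U_i\doteq u\times x$. Similarly, $V_i\doteq v\times y$. Therefore $[uvy]$ and $[uxy]$ are positive corners, and $[uvx]$ and $[vxy]$ are negative corners, up to the order of their entries. By (T2), the four points form a tile with positive diagonal $\{u,y\}$.
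\end{proof}

\subsection{Counting the strips}

\begin{proof}[Proof of Theorem \ref{thm:strips} (c)]
Let the \emph{core} consist of the edges whose two branches are both big. A smallest big branch involves fewer than $4L$ free points, so its complement is big and the core is nonempty. An edge lying between two core edges is in the core, so the core is a subtree. Every branch attached to the core by an edge outside it fails to be big, and so has fewer than $18L$ free leaves.

Call a vertex of the core \emph{ordinary} if it has degree 2 in the core and its third branch has no anchored leaf. By Lemma \ref{lem:fork}, the core has $O(k+1)$ vertices of degree 3, and hence $O(k+1)$ vertices of degree 1. So only $O(k+1)$ of its vertices are not ordinary. The ordinary vertices therefore form $O(k+1)$ maximal paths, which we call \emph{chains}. Their side branches contain all but $O(k+1)$ leaves of the tree.

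Each chain has big branches at both ends. Apply Section \ref{ss:paths} to each chain separately. Only $O(1)$ free points are frozen, and each labels at most 9 leaves, so all but $O(1)$ vertices of the chain are clean. Its standard vertices thus form $O(1)$ runs $i,i+2,i+4,\ldots$, and all but $O(1)$ of its vertices have the form $i$ or $i+1$ with $i$ standard. By Lemma \ref{lem:standard}, each standard vertex accounts in this way for six leaves. The tree has at least $6n$ leaves. So the chains have at least $n-O(k+1)$ standard vertices in all.

Different standard vertices give different tiles. For suppose that two of them give the same tile $Q$, whose points are necessarily free. Choose a path in the core that contains the chains of both vertices and has big branches at its ends. By Lemma \ref{lem:base}, we can choose disjoint base pairs for these branches at distance at least 2 from $Q$. Freeze anew using these pairs. The points of $Q$ remain variable, and Lemma \ref{lem:standard} shows that each corner of $Q$ divides the product of the $d_i$ along this path twice. This contradicts Lemma \ref{lem:path}.

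In a run of standard vertices, the step at $i$ ends on the ordered pair $(U_{i+1},V_{i+1})$ where the step at $i+2$ begins. So each run is a strip. We have found $O(k+1)$ strips with no tile in common, and they use all but $O(k+1)$ tiles. Each remaining tile is a strip by itself, so $\st(\mathcal{Q})=O(k+1)$.
\end{proof}

\section{Encoding Satisfiability} \label{s:sat}

A \emph{3CNF-5 formula} is a conjunction of clauses, each with three literals on distinct variables, in which every variable occurs in exactly five clauses. We use the following consequence of the PCP Theorem.

\begin{thm}[Feige {\cite[Proposition 2.1.2]{Feige}}] \label{thm:feige}
There is a constant $\delta>0$ such that it is NP-hard to distinguish satisfiable 3CNF-5 formulas from those in which every assignment violates at least a fraction $\delta$ of the clauses.
\end{thm}

\subsection{Tori and rings}

Let $\varphi$ be a 3CNF-5 formula with $m$ clauses, and so with $3m/5$ variables. For each variable, take a \emph{torus} with its own set of points, indexed by $\mathbb{Z}/101$. The torus has 101 tiles, and the $i$th has positive diagonal $\{i,i+11\}$ and negative diagonal $\{i+1,i+10\}$. The four tiles around a point form a $2\times2$ block on nine distinct points, just as in the square grid. Each of the rules
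$$(i,i+10)\to(i+1,i+11)\qquad\text{and}\qquad(i,i+1)\to(i+10,i+11)$$
gives a closed strip through all 101 tiles. We call the first the \emph{true strip} and the second the \emph{false strip}. The rungs $(i,i+10)$ for $0\leq i\leq5$ are the \emph{true ports} of the torus. The rungs $(i,i+1)$ for $i=20,22,\ldots,30$ are its \emph{false ports}. These twelve pairs are disjoint.

A \emph{ring} through a list of ports is a closed strip of new tiles, whose rungs are alternately the listed ports and pairs of new points. For each clause, add a ring through three ports, one in the torus of each of its variables. Use a true port for a positive literal and a false port for a negative literal. Add one more ring, the \emph{backbone}, through one true port and one false port of every torus. There are enough ports to use each at most once. Mark one of the new pairs on the backbone as $(u_0,v_0)$. Call the result $\mathcal{Q}_\varphi$. It has $105\cdot3m/5+6m=69m$ tiles.

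\begin{lem} \label{lem:system}
$\mathcal{Q}_\varphi$ is a tile system, and its binomial has degree at most 9 in each point.
\end{lem}

\begin{proof}
Two torus tiles meet in at most a side. A ring tile meets any other tile in a subset of one of its two rungs. This gives (T1). Each point lies in at most four torus tiles and two ring tiles. The tiles are partitioned into closed strips, and each passage of a closed strip through a point puts that point on one diagonal of each sign. This gives (T3).

Suppose that four points contain three corners but do not form a tile. Then the corners come from three different tiles, and have the form $pqr$, $pqw$ and $prw$. Each of the three tiles shares two different pairs through $p$ with other tiles. A ring tile cannot do this, because its rungs are disjoint. So we have three torus tiles around $p$, any two of which share a side. This does not happen in a $2\times2$ block, so (T2) holds.

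Finally, $u_0$ and $v_0$ lie in only two tiles and so have degree 4 in the binomial.
\end{proof}

\begin{lem} \label{lem:sat}
(a) If $\varphi$ is satisfiable, then a closed strip through $(u_0,v_0)$ uses every tile of $\mathcal{Q}_\varphi$.\\
(b) Some assignment violates at most $12\st(\mathcal{Q}_\varphi)$ clauses of $\varphi$.
\end{lem}

\begin{proof}
Two closed strips with no common tile can be spliced into one at any common rung. Given a satisfying assignment, take the true or the false strip in each torus, according to the value of its variable. Each of these shares a rung with the backbone. Each clause ring shares a rung with one of them, at the port of a satisfied literal. Splicing them all proves (a).

For (b), partition the tiles into $\st(\mathcal{Q}_\varphi)$ strips. Each tile uses one pair of opposite sides as its rungs. Call a tile \emph{terminal} if it is first or last in its strip. A nonterminal tile shares each of its rungs with another tile. In particular, a nonterminal ring tile uses the same two sides as it does in its ring.

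Call a variable \emph{good} if no tile of its torus is terminal and no ring tile at one of its ports is terminal. Consider a side in the torus of a good variable. The tiles that use it as a rung are paired off by the strips, so their number is even. There are zero or two ring tiles on this side, and if there are two then both use it. Hence the two torus tiles on this side either both use it or both do not. It follows that all tiles of the torus use the sides of the true strip, or all use the sides of the false strip. Give the variable the corresponding value, and assign the other variables arbitrarily.

Suppose that a clause has three good variables and that its ring has no terminal tile. If the clause were violated, then no torus tile would use any of its three ports. Every tile of the ring would then be followed in its strip by another tile of the ring, and that strip would have no last tile. So the clause is satisfied.

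A terminal tile prevents at most one variable from being good, and it lies in at most one clause ring. It therefore affects at most six clauses. There are at most $2\st(\mathcal{Q}_\varphi)$ terminal tiles, which proves (b).
\end{proof}

\subsection{Proofs of the main theorems}

\begin{proof}[Proof of Theorem \ref{thm:gap}]
The binomial $P$ of $\mathcal{Q}_\varphi$ can be written down in polynomial time and has degree $D=138m+2$. By Lemmas \ref{lem:irred} and \ref{lem:system}, it is irreducible and has degree at most 9 in each point. If $\varphi$ is satisfiable, then $\mult(P)=0$ by Lemma \ref{lem:sat} (a) and Theorem \ref{thm:strips} (a). If every assignment violates at least $\delta m$ clauses, then Lemma \ref{lem:sat} (b) and Theorem \ref{thm:strips} (c) give
$$\mult(P)\geq\frac{\delta m}{12C}-1.$$
This is at least $\varepsilon D$ for $\varepsilon=\delta/(2000C)$, once $m$ exceeds an absolute constant. We can ensure that it does by replacing $\varphi$ with several disjoint copies of itself. The result now follows from Theorem \ref{thm:feige}.
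\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Theorem \ref{thm:gap} gives the case $r=3$. For $r>3$, replace $P$ by $P^{(r)}$ and apply Lemma \ref{lem:cone}.
\end{proof}

\begin{rmk}
The strip theorem also gives a lower bound that needs no assumption from complexity theory. A system consisting of $j$ disjoint tori needs at least $j$ strips, so its binomial has degree $202j+2$ and has no multiplier of degree less than $j/C-1$. The linear growth of the multiplier in the theorem of Sturmfels and Whiteley is therefore unavoidable, even for irreducible binomials.
\end{rmk}

\section{Open Problems and Further Reading}

White's algorithm handles polynomials of degree 1 in each point, while degree 9 is already NP-hard in the plane. Where does the change occur? Degree 2 is especially interesting, because it includes the conditions for six points to lie on a conic and for ten points to lie on a quadric surface. Our results concern the worst case, and leave open the least degree of a multiplier for the polynomial of Turnbull and Young.

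In rank $r>3$, Theorem \ref{thm:main} shows that finding a smallest multiplier is NP-hard, but we have proved the linear gap of Theorem \ref{thm:gap} only in the plane. The specialization in Lemma \ref{lem:cone} can send a multiplier to zero, so a further idea is needed in higher rank. One can also ask whether Cayley factorization lies in NP. A factorization of a polynomial of degree $D$ has exactly $rD$ occurrences of points, so it can be guessed and then checked by evaluation at random points. Can the check be made deterministic?

The trees of Section \ref{s:trees} appear in the work of Fomin and Pylyavskyy \cite{FP-tensor} as tree diagrams for $SL_3$-invariants, in connection with cluster algebras. In that language, Theorem \ref{thm:main} says that it is NP-hard to recognize the invariants of vectors that are given by a tree diagram, up to a constant factor. Our tiles are also reminiscent of the tiled surfaces that Richter-Gebert \cite{RG} and Fomin and Pylyavskyy \cite{FP-tilings} use to prove incidence theorems. There the brackets of neighboring tiles cancel, while here no bracket cancels at all. It would be interesting to have an analogue of the strip theorem that measures the shortest tiling proof of an incidence theorem.

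\end{document}
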